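\documentclass[11pt]{article}
\usepackage[a4paper,total={6in,8.7in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\cp}{\mathbb{CP}^2}
\newcommand{\cpbar}{\overline{\mathbb{CP}}{}^2}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Even lattices, sums of Poincar\'e spheres and instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $E_8^k$ is the only even positive definite lattice of rank $8k$ that arises from a smooth 4-manifold with torsion-free homology bounded by the connected sum of $k$ Poincar\'e spheres. In particular, the sum of three Poincar\'e spheres bounds exactly one of the 24 Niemeier lattices. In every rank $8k\geqslant 16$ we obtain two homology 3-spheres that bound different nonempty sets of even lattices.
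\end{abstract}

\section{Introduction}

Consider a smooth, compact, oriented 4-manifold $X$ whose boundary is an integer homology 3-sphere $Y$. Intersection of cycles makes $L_X=H_2(X;\Z)/\mathrm{Tor}$ a unimodular lattice, and one would like to know which definite lattices a given $Y$ allows. For $Y=S^3$, Donaldson's theorem \cite{D87} allows only the diagonal ones.

Following Scaduto \cite{Sn}, let $\E_i(Y)$ be the set of isomorphism classes of even positive definite unimodular lattices $L$ of rank $i$ such that $L_X=L\oplus\langle1\rangle^n$ for some $n\geqslant0$ and some $X$ bounded by $Y$ whose homology has no 2-torsion. Let $\E_i^\circ(Y)\subset\E_i(Y)$ be the subset obtained from those $X$ with torsion-free homology, as in \cite{GS}. This includes every simply-connected $X$.

The inequalities of Seiberg--Witten and Heegaard Floer theory \cite{OS} limit the rank of an even lattice bounded by $Y$, but they treat all even lattices of one rank alike. Using instantons, Scaduto \cite{Sn} proved that $\E_{24}(S^3_1(T_{2,11}))$ and $\E_{24}(S^3_1(T_{4,5}))$ are nonempty and different. He did so by excluding two of the 24 Niemeier lattices from the first set. Neither set was determined.

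We give a complete determination in every rank, for another family of homology spheres. Let $P=S^3_1(T_{2,3})$ be the Poincar\'e sphere, which bounds the positive definite $E_8$ plumbing, and let $kP$ be its $k$-fold connected sum.

\begin{theorem}\label{thm:main}
$\E^\circ_{8k}(kP)=\{E_8^k\}$ for every $k\geqslant1$. For $k\leqslant3$ we also have $\E_{8k}(kP)=\{E_8^k\}$.
\end{theorem}

Thus $3P$ bounds one Niemeier lattice and none of the other 23. For $k\geqslant4$ we do not know whether odd torsion allows further lattices. Scaduto's theorem nevertheless extends, under his own hypothesis, to every rank in which there is more than one even lattice.

\begin{theorem}\label{thm:distinct}
For every $k\geqslant2$, the sets $\E_{8k}(kP)$ and $\E_{8k}(S^3_1(T_{2,4k-1}))$ are nonempty and different.
\end{theorem}

Fr\o yshov \cite{Ft} classified the definite lattices bounded by $P$, and surgeries on knots of slice genus at most 2 are treated in \cite{Sf,GS}. The only nonzero even unimodular lattice in those classifications is $E_8$. Their instanton arguments, like that of \cite{Sn}, count the shortest vectors in a coset $w+2L$. We use all the vectors in the coset. With $q=e^{2\pi i\tau}$, put
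\[
\theta_2=\sum_{m\in\Z}q^{(m+1/2)^2/2},\quad \theta_3=\sum_{m\in\Z}q^{m^2/2},\quad \theta_4=\sum_{m\in\Z}(-1)^mq^{m^2/2},\quad b=\frac{\theta_2^4+\theta_3^4}{2\theta_2^2\theta_3^2}.
\]
If $L$ is even of rank $8k$ and $w\in L$, there is a rational polynomial $F_w$ such that
\begin{equation}\label{eq:F}
\Theta_w:=\sum_{z\in w+2L}q^{z^2/8}=(\theta_2\theta_3)^{4k}F_w(b).
\end{equation}

\begin{theorem}\label{thm:integral}
If $L\in\E^\circ_{8k}(kP)$, then $F_w$ has integer coefficients for every $w\in L\setminus2L$.
\end{theorem}

The number $F_w'(1)$ depends only on the parities of the products of $w$ with the roots of $L$. Integrality gives a congruence for it, and $E_8^k$ is the only lattice that satisfies this congruence.

To prove Theorem \ref{thm:integral} we identify $F_w$ with a relative Donaldson invariant. Theta functions entered the wall-crossing theory of Donaldson invariants in work of G\"ottsche and Zagier \cite{G,GZ}, which assumes the Kotschick--Morgan conjecture; see \cite{C,FL} for that conjecture. We do not assume it. A handle argument reduces our computation to a rational surface, where the formula we need is a theorem of G\"ottsche, Nakajima and Yoshioka \cite{GNY}.

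\medskip
\noindent\textbf{Outline.} Section \ref{sec:obs} develops the obstruction and ends with the proof of Theorem \ref{thm:integral}. Section \ref{sec:lat} contains the lattice theory and the proofs of Theorems \ref{thm:main} and \ref{thm:distinct}. Section \ref{sec:odds} returns to $S^3_1(T_{2,11})$ and records what is left open.

\section{The obstructions}\label{sec:obs}

Throughout, $L$ is an even positive definite unimodular lattice of rank $8k>0$, and $w^2$ is the norm of $w\in L$. Write $\Min(w)$ for the set of shortest vectors in $w+2L$, and call $w$ \emph{extremal} if $w\in\Min(w)$. In this section we reverse orientations, so that definite 4-manifolds are negative definite.

\subsection{Floer homology}

Let $I(Y)$ be the $\Z/8$-graded instanton Floer group of a homology sphere $Y$, with integer coefficients. Let $J(Y)\subset I(Y)$ be the summand written $\mathrm{HF}^0\oplus\mathrm{HF}^4$ in \cite{Fe}. We use the following facts from that paper.

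\begin{itemize}
\item[(F1)] Counting trajectories to the trivial connection $\theta$ gives $\delta:J(Y)\to\Z$, supported on $\mathrm{HF}^4$. The class $4\mu(\mathrm{pt})$ gives a map $u:\ker\delta\to J(Y)$ of degree 4 \cite[Thm.~4]{Fe}.

\item[(F2)] A negative definite cobordism $V$ between homology spheres, with $H_1(V;\Z)=0$, induces a map $V_*$ of degree 0. It satisfies $\delta V_*=\delta$, and $uV_*=V_*u$ on $\ker\delta$ \cite[Thms.~6, 7]{Fe}.

\item[(F3)] Call $X$ an \emph{$L$-filling} if it is negative definite, $\partial X$ is a homology sphere, $H_1(X;\Z)$ is finite of odd order, and an embedding $-L\subset L_X$ is given. For $w\in L\setminus2L$, counting isolated instantons on bundles with $c_1=w$ gives a homogeneous class $D_X^w\in J(\partial X)$. Up to sign it depends only on $w+2L$, and $V_*D^w_X=\pm D^w_{X\cup V}$. If $w$ is extremal and $n=w^2/2-1$, then by \cite[\S4]{Fe}
\begin{equation}\label{eq:count}
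\delta u^jD^w_X=0\quad(0\leqslant j<n),\qquad \delta u^nD_X^w=\pm\tfrac12\,|H_1(X;\Z)|\cdot|\Min(w)|.
\end{equation}
All reducibles count with the same sign here because $L$ is even.

\item[(F4)] For a 3-manifold with a nontrivial admissible bundle, $u$ is defined on the whole Floer group and $u^2-64$ is nilpotent. The map induced by a cobordism from a homology sphere to such a manifold commutes with $u$ on $\ker\delta$, by the proof of \cite[Thm.~6]{Fe}.
\end{itemize}

Regard $b$ for now as an indeterminate. Put $J_\Q(Y)=J(Y)\otimes\Q$ and define the $\Q[b]$-module
\[
\widehat J(Y)=J_\Q(Y)[b]\,\big/\,\langle\,8b\alpha-u\alpha:\ \alpha\in\ker\delta\,\rangle .
\]

\begin{lemma}\label{lem:module}
Suppose $\delta\neq0$. Then $\widehat J(Y)$ has rank one and contains $J_\Q(Y)$, and no $\alpha\in J_\Q(Y)$ with $\delta\alpha\neq0$ is torsion. A cobordism from $Y$ as in \textup{(F2)} induces a module map which is an isomorphism over $\Q(b)$.
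\end{lemma}

\begin{proof}
A sum $\sum_{i\leqslant d}b^i(8b\alpha_i-u\alpha_i)$ with $\alpha_d\neq0$ has degree $d+1$, and its top coefficient lies in $\ker\delta$. Hence $J_\Q(Y)$ injects, and its elements outside $\ker\delta$ are not torsion. The relations coming from a basis of $\ker\delta$ are independent for the same reason, so the rank is one. The last claim follows from (F2).
\end{proof}

By \eqref{eq:count}, the lemma applies to the boundary of any $L$-filling $X$, and $D^w_X$ is not torsion. So for $w,w'\notin2L$ the ratio $D^w_X/D^{w'}_X$ is a nonzero element of $\Q(b)$, defined up to sign. It does not change when a cobordism as in (F2) is attached to $X$.

\subsection{Theta polynomials}

\begin{lemma}\label{lem:F}
There is a unique $F_w\in\Q[b]$ satisfying \eqref{eq:F}. It has the following properties.
\begin{itemize}
\item[(i)] If $w$ is extremal, $F_w$ has degree $2k-w^2/2$ and leading coefficient $2^{2k-3w^2/2}|\Min(w)|$.
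\item[(ii)] $F_w(-b)=(-1)^{w^2/2}F_w(b)$.
\item[(iii)] $F_w(1)=1$ and $32F_w'(1)=16k+\sum_{r^2=2}(-1)^{r\cdot w}$.
\item[(iv)] The polynomials $F_w$ with $w\notin2L$ have no common complex zero.
\end{itemize}
\end{lemma}

\begin{proof}
As a function of $\tau/4$, the series $\Theta_w$ is a linear combination of the theta series of $2L$ and $\Z w+2L$. These even lattices have level dividing 4 and square determinant, so $\Theta_w$ is a modular form of weight $4k$ for $\Gamma_0(4)$. In the same variable, the ring of even weight forms for $\Gamma_0(4)$ is the polynomial ring on the weight 2 forms $\theta_2^2\theta_3^2$ and $\theta_2^4+\theta_3^4$. This gives $F_w$.

Part (i) follows from $\theta_2\theta_3=2q^{1/8}+\cdots$ and $b=\frac18q^{-1/4}+\cdots$. Part (ii) follows on substituting $\tau+2$ for $\tau$. Substituting $-1/\tau$ and applying Poisson summation gives
\[
\sum_{v\in L}(-1)^{v\cdot w}q^{v^2/2}=(\theta_3\theta_4)^{4k}F_w\Big(\frac{\theta_3^4+\theta_4^4}{2\theta_3^2\theta_4^2}\Big)=(1-16kq+\cdots)\,F_w(1+32q+\cdots),
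\]
which proves (iii).

By (ii) and (iii), $\pm1$ are not zeros of $F_w$. Every other complex number is a value of $b(\tau)$, since $\theta_2^4/\theta_3^4$ omits only 0 and 1. So if (iv) fails, there is a $\tau$ with $\Theta_w(\tau)=0$ for all $w\notin2L$. Consider the function
\[
\varphi(y)=\sum_{v\in L}q^{v^2/4}e^{2\pi i\,v\cdot y},\qquad y\in L\otimes\R .
\]
The Fourier coefficient of $\varphi^2$ at $w$ is $q^{w^2/8}\Theta_w(\tau)$, so $\varphi^2$ is periodic under $\frac12L$. Since $\varphi$ is real analytic, translation by an element of $\frac12L$ multiplies it by a sign. The constant term shows that this sign is $+1$. But $\varphi$ is not periodic under $\frac12L$, because none of its Fourier coefficients vanishes.
\end{proof}

\subsection{Sums of Poincar\'e spheres}

Let $S=-P$, the boundary of the negative definite $E_8$ plumbing $X_8$. Fix $r,s\in E_8$ of norms 2 and 4. They are extremal, with $|\Min(r)|=2$ and $|\Min(s)|=16$. The boundary sum of $j$ copies of $X_8$ gives classes
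\[
e_j=D^{(s,\dots,s,s)},\qquad e_j'=D^{(s,\dots,s,r)}\qquad\text{in } J(jS).
\]

\begin{prop}\label{prop:poincare}
The module $\widehat J(jS)$ is free on $e_j$, and the image of $J(jS)$ in it lies in $\Z[b]\,e_j$.
\end{prop}

We prepare for the proof. The manifold $S$ is $-1$ surgery on the left-handed trefoil. Let $M$ be the 0-surgery, which is a torus bundle, and equip it with the $SO(3)$ bundle that is odd on the fibre. Floer's exact triangle \cite{BD} contains the exact sequence
\begin{equation}\label{eq:triangle}
I((j-1)S)\xrightarrow{\ A\ }I(jS)\xrightarrow{\ B\ }I((j-1)S\#M),
\end{equation}
in which $A$ and $B$ are induced by the 2-handle cobordisms. The map $A$ is of the kind in (F2), and $B$ is an isomorphism when $j=1$.

Let $Q$ be $M$ or $T^3$, with a bundle that is odd on a fibre torus. The class dual to the fibre gives an involution $\psi$ of degree 4 on the Floer complex of $Y\#Q$. Write $\overline C(Y\#Q)$ for the $\Z/4$-graded quotient. Its homology in each degree is the corresponding graded piece of $I(Y\#Q)$. We have $\overline C(Q)=\Z$, so $u=\pm8\psi$ on $I(Q)$ by (F4). Floer's excision theorem \cite{BD}, \cite[\S5]{KM} gives a quasi-isomorphism
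\begin{equation}\label{eq:excision}
\overline C(Y\#M)\otimes\overline C(Y'\#T^3)\longrightarrow\overline C(Y\#Y'\#M).
\end{equation}
It is induced by a cobordism that is a product away from the tori, so it commutes with the maps given by boundary sum with $X_8$.

The Floer complex of $S$ has two generators, one in each degree of $J(S)$. By \eqref{eq:count}, $\delta e_1'=\pm1$ and $ue_1=\pm8e_1'$. Applying $B$ gives $\psi Be_1=\pm Be_1'$. Thus $e_1$ and $e_1'$ are, up to sign, the two irreducible flat connections on $S$, and $B$ takes each to a generator of $\overline C(M)$.

The next lemma concerns the framed group $I^\#(S)=H(\overline C(S\#T^3))$. It is an integral instance of the connected sum analysis of Fukaya \cite{Fu} and Donaldson \cite[\S7.4]{Db}. The presence of 2-torsion in this group was found by Bhat \cite{B}; what we need is a bound on its exponent.

\begin{lemma}\label{lem:framed}
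The group $I^\#(S)$ has rank one, and its torsion is annihilated by $4$. Modulo torsion it is generated by the image of a generator of $\overline C(T^3)$ under boundary sum with $(X_8,s)$.
\end{lemma}

\begin{proof}
Modulo $\psi$, the flat connections on $S\#T^3$ form three Morse--Bott components. One is a point, trivial over $S$. The others are copies of $SO(3)$, restricting to $e_1$ and $e_1'$. Perturb slightly, using a Morse function with four critical points on each $SO(3)$.

Let $U$ be the 1-handle cobordism from $S\sqcup T^3$ to $S\#T^3$. Counting isolated instantons on $U$ with limit $\theta$, $e_1$ or $e_1'$ over $S$ gives cycles $t_0$, $t$, $t'$. The class in the statement is $\pm t$. Trajectories from $e_1$ and $e_1'$ to $\theta$ have index 1 mod 4, and $\theta$ has a 3-dimensional stabilizer. So the three cycles have the same degree mod 4, which we label 3.

The flat connections on $U$ with given incoming limits are regular, and they restrict diffeomorphically onto the corresponding component over $S\#T^3$. Any other instanton lowers the Chern--Simons value. Hence $t_0,t,t'$ are obtained from the isolated point and the two maxima by a triangular matrix with diagonal entries $\pm1$. It follows that the chain groups $\overline C_0,\dots,\overline C_3$ have ranks $2,2,2,3$, and that the cycles $t_0,t,t'$ are a basis of $\overline C_3$.

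The differential $\overline C_2\to\overline C_1$ is likewise triangular. Its diagonal entries are $\pm2$, from the Morse complex of $SO(3)$. Its image has index 4, so $\overline C_1\to\overline C_0$ vanishes. Thus $I_2^\#=0$ and $I_1^\#$ has order 4.

To find relations in degree 3, join the two incoming ends of $U$ by a path. When both incoming limits are irreducible, holonomy along the path maps the moduli space to $SO(3)$. In a 4-dimensional moduli space, the preimage of a generic point is a 1-manifold. There is no bubbling in this dimension, and the ends are of three kinds.
\begin{itemize}
\item A trajectory breaks off at the outgoing end. These ends contribute a boundary.
\item A trajectory of index 4 between irreducibles breaks off over $S$ or $T^3$. These ends are counted by the degree of holonomy on the closed 3-manifold of such trajectories. Up to sign, this degree is half the matrix entry of $u$; see \cite[\S7.3]{Db} or part (III) of the proof of \cite[Thm.~4]{Fe}.
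\item A trajectory of index 1 to $\theta$ breaks off over $S$. Holonomy has degree $\pm1$ on the gluing parameter $SO(3)$, so these ends are counted by $\pm\delta$.
\end{itemize}
With limit $e_1$ we get $4t'\pm4t=0$ in homology. With limit $e_1'$ we find that $t_0$ is homologous to an integer combination of $t$ and $t'$. So $I_3^\#$ is a quotient of $\Z t\oplus\Z/4$. Its rank is at least $3-2=1$. Therefore its rank is one, its torsion is a quotient of $\Z/4$, and $\overline C_0\to\overline C_3$ is injective, so that $I_0^\#=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poincare}]
Apply \eqref{eq:excision} repeatedly, together with Lemma \ref{lem:framed} and the K\"unneth formula. We find that the torsion of $I((j-1)S\#M)$ is annihilated by 4, and that $Be_j$ and $Be_j'$ are a basis modulo torsion. These two classes have different degrees, so (F4) gives $u^2=64$ on this group over $\Q$.

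By \eqref{eq:triangle} and induction, $\dim J_\Q(jS)\leqslant2j$. By \eqref{eq:count}, the $2j$ elements $e_j,be_j,\dots,b^{2j-1}e_j$ lie in $J_\Q(jS)$ and satisfy
\begin{equation}\label{eq:norm}
\delta(b^ie_j)=0\quad(i<2j-1),\qquad\delta(b^{2j-1}e_j)=\pm4^{1-j}.
\end{equation}
They are independent because $e_j$ is not torsion. So they form a basis, and $\widehat J(jS)$ is free on $e_j$. Comparing \eqref{eq:count} with \eqref{eq:norm} and using the grading gives $e_j'=\pm be_j$. We choose the sign of $e_j'$ so that $e'_j=be_j$.

The integrality claim holds for $j=1$, since $e_1,e_1'$ generate $J(S)$. Let $j\geqslant2$. Any element of $J_\Q(jS)$ can be written as
\begin{equation}\label{eq:division}
D=\big(c+c'b+(b^2-1)p(b)\big)e_j,\qquad c,c'\in\Q,\quad p\in\Q[b],
\end{equation}
and then $BD=c\,Be_j+c'Be_j'$ over $\Q$, by (F4). In particular $Ae_{j-1}$ is a multiple of $(b^2-1)e_j$. By (F2) and \eqref{eq:norm}, the polynomial $Ae_{j-1}/e_j$ has degree 2 and leading coefficient $\pm4$. Thus
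\[
Ae_{j-1}=\pm4(b^2-1)e_j .
\]

Now let $D\in J(jS)$ be an integral class, with rational image \eqref{eq:division}. Then $c,c'\in\Z$, and $B(D-ce_j-c'e_j')$ is torsion. By exactness, $4(D-ce_j-c'e_j')=AD'$ for some $D'\in J((j-1)S)$. Over $\Q$ this says that $D'=\pm p(b)e_{j-1}$. By induction $p\in\Z[b]$.
\end{proof}

\subsection{Independence of the filling}

\begin{lemma}\label{lem:indep}
Among $L$-fillings $X$ with $H_1(X;\Z)=0$, the ratio $\pm D^w_X/D^{w'}_X$ does not depend on $X$.
\end{lemma}

\begin{proof}
Let $X,X'$ be two such fillings. We construct $L$-fillings with $H_1=0$ and embeddings
\[
X\supset X_1\subset Z\supset X_1'\subset X'
\]
that respect $L$. By Mayer--Vietoris, the complement of each embedding is a cobordism as in (F2), so the lemma will follow.

Represent a basis of $L$ by connected embedded surfaces in $X$. By adding tubes, arrange that any two meet transversely in points of a single sign. Do the same in $X'$, and add handles so that corresponding surfaces have equal genus. After joining components by arcs, the two configurations have the same regular neighborhood $N$, a plumbing with $H_2(N)=-L$. The group $H_1(N)$ is free; choose a basis $\gamma_1,\dots,\gamma_m$.

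Build $X$ from $N$ with handles of index 1, 2 and 3, and let $C_*$ be the resulting chain complex of $(X,N)$. Since $H_1(X)=0$, the map $C_2\to C_1$ is onto, and its kernel maps onto $H_1(N)$. After handle slides, we may therefore assume that some of the 2-handles map to a basis of $C_1$, and that $m$ others $c_1,\dots,c_m$ are relative cycles with $\partial c_i=\gamma_i$. Let $X_1$ consist of $N$, all the 1-handles, and these two sets of 2-handles. Then $H_1(X_1)=0$ and $H_2(X_1)=-L$, so $\partial X_1$ is a homology sphere. Define $X_1'$ and $c_1',\dots,c_m'$ in the same way.

Now attach to one copy of $N$ the handles of both $X_1$ and $X_1'$, making the attaching regions disjoint by general position. The result $Z$ contains $X_1$ and $X_1'$ and has $H_1(Z)=0$. The orthogonal complement of $-L$ in $H_2(Z)$ has a basis $v_1,\dots,v_m$, where $v_i$ maps to $c_i-c_i'$ in $H_2(Z,N)$.

We are free to pass the attaching circle of $c_j'$ through that of $c_i$, with either sign, since this affects neither $X_1$ nor $X_1'$. Doing so changes $v_i\cdot v_j$ by $\pm1$ if $i\neq j$ and by $\pm2$ if $i=j$. It changes no other pairing. So we can make the $v_i$ pairwise orthogonal, each of square $-1$ or $-2$. For each $v_i$ of square $-2$, attach a further $(-1)$-framed 2-handle along a meridian of the attaching circle of $c_i$. This replaces the summand $\langle-2\rangle$ by $\left(\begin{smallmatrix}-2&1\\1&-1\end{smallmatrix}\right)$. Now $Z$ is negative definite and unimodular with $H_1(Z)=0$, so it is an $L$-filling.
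\end{proof}

\subsection{A rational surface}

\begin{prop}\label{prop:theta}
If $X$ is an $L$-filling with $H_1(X;\Z)=0$, then $D^w_X/D^{w'}_X=\pm F_w/F_{w'}$ for all $w,w'\in L\setminus2L$.
\end{prop}

We first state the wall-crossing results that we use. Here $\xi\cdot\xi$ denotes an intersection number, while $z^2\geqslant0$ still denotes the norm in $L$. Let $W$ be a rational surface, and let $c\in H^2(W;\Z)$ be nonzero mod 2. For a polynomial $f$, let $\Phi^c_\omega(f)$ be the Donaldson invariant of $f(\mu(\mathrm{pt})/2)$ for a generic metric with period point $\omega$. Kotschick and Morgan \cite[Thm.~3.0.1]{KoM} proved that
\[
\Phi^c_{\omega_+}(f)-\Phi^c_{\omega_-}(f)=\sum_\xi\Delta^c_\xi(f),
\]
with terms $\Delta_\xi^c$ that do not depend on $\omega_\pm$; see also \cite[\S1.1]{GNY}. The sum is over $\xi\equiv c\pmod2$ with $\xi\cdot\omega_-<0<\xi\cdot\omega_+$ and $-\xi\cdot\xi\leqslant2\deg f+3$. If $\xi$ is orthogonal to an ample class $H$ with $K_W\cdot H<0$, then its wall is \emph{good} in the sense of \cite[\S2.1]{GNY}, and the main theorem of \cite{GNY} gives
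\begin{equation}\label{eq:wall}
\Delta^c_\xi(f)=(-1)^{(\xi-c)\cdot(\xi-c)/4}\operatorname{Coeff}_{q^0}\big(q^{-\xi\cdot\xi/8}f(b)\,\Omega\big),\qquad\Omega=\kappa\,\frac{\theta_4^{\sigma(W)+8}}{(\theta_2\theta_3)^3}.
\end{equation}
Here $\kappa$ is a nonzero constant and $b=b(\tau)$. The opposite sign convention for $\mu(\mathrm{pt})$ would replace $b$ by $-b$, which is harmless by Lemma \ref{lem:F}(ii).

\begin{proof}[Proof of Proposition \ref{prop:theta}]
By Lemma \ref{lem:indep} it is enough to treat one $X$. We obtain it by splitting a closed manifold, as Fr\o yshov does in his proof of finite type \cite{Fe}.

The odd indefinite lattice $-L\oplus\langle1\rangle$ is the intersection form of $\cp\#8k\cpbar$. By the theorem of Freedman--Taylor and Stong \cite{FT,St}, this orthogonal splitting is realized by a decomposition $X\cup_YC_0$ into simply-connected pieces along a homology sphere. Let $h$ be the class of a line, and let $\Sigma$ be the generator of $H_2(C_0)$ with $\Sigma\cdot h>0$. Blow up a general point of $C_0$, with exceptional curve $E$. Put $C=C_0\#\cpbar$ and $W=X\cup_YC$.

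\emph{Step 1: a relation between invariants of $W$.} Give $C$ a generic metric with a cylindrical end. Its period point is the ray through some $\omega=\Sigma-tE$, with $t$ irrational. The bundles with $c_1=\Sigma$ carry no flat connections and no reducible instantons. Cutting down their moduli spaces by $j$ copies of $4\mu(\mathrm{pt})$ gives relative invariants $\epsilon_j:J_\Q(Y)\to\Q$.

Move one of the base points out along the end, as in the proof of \cite[Thm.~6]{Fe}. On cycles, this shows that $\epsilon_{j+1}$ and $\epsilon_ju$ differ only by the contribution of trajectories that break off at $\theta$, which is a multiple of $\delta$. So $\epsilon_{j+1}=\epsilon_ju$ on $\ker\delta$. Hence $(8b)^j\alpha\mapsto\epsilon_j(\alpha)$ is a well-defined linear functional on $\widehat J(Y)$.

By the gluing theorem, this functional takes $f(b)D^w_X$ to $\pm\Phi^{w+\Sigma}_\omega(f)$, with a sign independent of $f$ and of the metric. Indeed, no solution factors through $\theta$ when the neck is stretched: reducibles on $X$ have index at least 1, the other pieces have non-negative dimension after cutting down, and the gluing parameter adds 3.

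Since $\widehat J(Y)$ has rank one, there are nonzero polynomials $p,p'$ with $pD_X^w\pm p'D_X^{w'}=0$. With a suitable choice of sign for $p'$, we obtain
\begin{equation}\label{eq:relation}
\Phi_\omega^{w+\Sigma}(b^jp)+\Phi_\omega^{w'+\Sigma}(b^jp')=0\qquad\text{for all } j\geqslant0,
\end{equation}
for the period point $\omega$ of every generic metric on $C$. It remains to show that $G=pF_w+p'F_{w'}$ is zero.

\emph{Step 2: choice of a wall.} The values of $t$ arising from metrics on $C$ form a connected set. It contains an irrational number, and it is symmetric about 0, because $C$ has a diffeomorphism that fixes $\Sigma$ and reverses $E$. So it contains an interval around 0.

Put $d=\max(\deg p,\deg p')$ and $\rho=4k+2d$. For a large odd integer $a$, put $m=a^2+1$ and $\zeta=a\Sigma-mE$. This class is primitive and congruent to $\Sigma$ mod 2. Its wall is at $t=a/m$, inside our interval. Choose generic metrics on $C$ whose period points $\omega_\pm$ are very close to this wall and satisfy $\zeta\cdot\omega_-<0<\zeta\cdot\omega_+$. As $a$ is large, $3\zeta$ has square less than $\zeta\cdot\zeta-\rho$. So the classes $\xi\equiv w+\Sigma$ with
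\[
\xi\cdot\omega_-<0<\xi\cdot\omega_+\qquad\text{and}\qquad-\xi\cdot\xi\leqslant-\zeta\cdot\zeta+\rho
\]
are exactly the classes $\zeta+z$ with $z\in w+2L$ and $z^2\leqslant\rho$. The same holds for $w'$.

Formula \eqref{eq:wall} applies to all these classes. The finitely many vectors $z$ do not depend on $a$, so $0<\xi\cdot h<m$ for large $a$. Let $E_1,\dots,E_{8k}$ be the other exceptional curves. For small $\varepsilon>0$ there is a class $H=h-\lambda E-\varepsilon\sum E_i$ orthogonal to $\xi$, with $\lambda$ close to $\xi\cdot h/m\in(0,1)$. This class is ample, and $K_W\cdot H=-3+\lambda+8k\varepsilon<0$.

\emph{Step 3: crossing the wall.} Suppose $G\neq0$. Put $\nu=2k+(-\zeta\cdot\zeta-3)/2$ and $j=\nu-\deg G$, a non-negative integer for large $a$. The polynomials $b^jp$ and $b^jp'$ have degree at most $\nu+d$, and $2(\nu+d)+3=-\zeta\cdot\zeta+\rho$. So only the classes of Step 2 contribute to their wall-crossing.

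The sign in \eqref{eq:wall} is the same for all these classes, because $L$ is even. The right side of \eqref{eq:wall} vanishes for $\xi=\zeta+z$ with $z^2>\rho$, so we may sum over the whole cosets. Subtracting the two instances of \eqref{eq:relation} and using \eqref{eq:F}, we get
\[
\operatorname{Coeff}_{q^0}\Big(q^{-\zeta\cdot\zeta/8}\,\Omega\,(\theta_2\theta_3)^{4k}\cdot b^jG(b)\Big)=0 .
\]
The first factor begins with a nonzero multiple of $q^{\nu/4}$, and $b^jG(b)$ begins with a nonzero multiple of $q^{-\nu/4}$. This is a contradiction, so $G=0$.
\end{proof}

The two propositions combine as follows. Part (ii) below is Theorem \ref{thm:integral}.

\begin{corollary}\label{cor:obs}
Let $w\in L$ be extremal and nonzero.
\begin{itemize}
\item[(i)] If $L\in\E_{8k}(kP)$, then the leading coefficient of $F_w$ is an integer.
\item[(ii)] If $L\in\E^\circ_{8k}(kP)$, then $F_w\in\Z[b]$.
\end{itemize}
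\end{corollary}

\begin{proof}
Reverse the orientation of the given 4-manifold, and do surgery on loops representing a basis of $H_1/\mathrm{Tor}$. This changes neither the lattice nor the torsion, and gives an $L$-filling $X$ of $kS$. By Proposition \ref{prop:poincare}, $D_X^w=p_we_k$ with $p_w\in\Z[b]$. Comparing \eqref{eq:count} with \eqref{eq:norm}, we see that $p_w$ has degree $2k-w^2/2$ and leading coefficient
\[
\pm\,|H_1(X;\Z)|\cdot2^{2k-3w^2/2}\,|\Min(w)| .
\]
As $|H_1(X;\Z)|$ is odd, (i) follows from Lemma \ref{lem:F}(i).

In case (ii), $H_1(X;\Z)=0$. By Proposition \ref{prop:theta} there is a single $g\in\Q(b)$ with $p_w=\pm gF_w$ for all $w\notin2L$. By Lemma \ref{lem:F}(iv), $g$ is a polynomial. The leading terms of $p_w$ and $F_w$ agree up to sign, so $g=\pm1$.
\end{proof}

\section{Even lattices}\label{sec:lat}

We now show that integrality singles out $E_8^k$. The next lemma tolerates some exceptional cosets, by the usual self-correction argument for polynomials over $\Z/2$. Facts about root systems and Niemeier lattices may be found in \cite[Chs.~4, 16, 18]{CS}.

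\begin{lemma}\label{lem:roots}
Suppose $F_w\in\Z[b]$ for all but fewer than $2^{8k}/31$ of the classes $w\in L/2L$. Then $L\cong E_8^k$.
\end{lemma}

\begin{proof}
Define $f:L/2L\to\Z/64$ by
\[
f(w)=32F_w'(1)-16w^2=16k+\sum_{r^2=2}(-1)^{r\cdot w}-16w^2 .
\]
Every exponent in $F_w$ has the parity of $w^2/2$, and the coefficients sum to 1. So if $F_w\in\Z[b]$, then $F_w'(1)\equiv w^2/2\pmod2$, which says that $f(w)=0$.

For any $w,a_1,\dots,a_5\in L$ we have
\[
\sum_{T\subset\{1,\dots,5\}}(-1)^{|T|}f\Big(w+\sum_{i\in T}a_i\Big)=0 .
\]
Indeed, the constant and quadratic terms contribute nothing, and each pair of roots $\pm r$ contributes $0$ or $\pm64$. Fix $w$, and choose the $a_i$ independently and uniformly from $L/2L$. Each of the 31 arguments with $T\neq\emptyset$ is uniformly distributed, so for some choice none of them is exceptional. Hence $f(w)=0$ for every $w$.

Let $n(w)$ be the number of pairs of roots $\pm r$ with $r\cdot w$ odd. The equation $f(w)=f(0)$ reads
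\begin{equation}\label{eq:cong}
n(w)\equiv4w^2\pmod{16}\qquad\text{for all } w\in L .
\end{equation}
Suppose $v\in L$ has even product with every root. Then $n(w+v)=n(w)$, so $(w+v)^2\equiv w^2\pmod4$ for all $w$. It follows that $v\cdot w$ is always even, that is, $v\in2L$. Thus the roots span $L/2L$.

The sublattice generated by the roots therefore has full rank and odd index, hence odd determinant. So its components are among $\mathsf A_{2j}$, $\mathsf E_6$ and $\mathsf E_8$. For a root $r$ in a component with Coxeter number $h$ we have $n(r)=2h-4$. In the three cases this is $4j-2$, $20$ and $56$. By \eqref{eq:cong} it must be $8$ mod $16$, which leaves only $\mathsf E_8$. Thus $L$ contains the unimodular lattice $E_8^k$, and so equals it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A boundary sum of plumbings shows that $E_8^k\in\E^\circ_{8k}(kP)$. If $L\in\E^\circ_{8k}(kP)$, then by Theorem \ref{thm:integral} only the zero class can be exceptional in Lemma \ref{lem:roots}. Hence $L\cong E_8^k$.

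Now let $k\leqslant3$ and $L\in\E_{8k}(kP)$. If $\deg F_w\leqslant3$, then $F_w$ has at most two nonzero coefficients, and they sum to 1. For such $w\notin2L$, Corollary \ref{cor:obs}(i) gives $F_w\in\Z[b]$. When $k\leqslant2$ this covers every nonzero class. When $k=3$ it covers every class of minimal norm at least 6. A Niemeier lattice with $a_2$ roots has $196560-24a_2$ vectors of norm 4, so at most $98281$ classes remain. This is less than $2^{24}/31$, and Lemma \ref{lem:roots} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distinct}]
The first set contains $E_8^k$. Let $\Gamma_{8k}$ be the lattice generated by $\mathsf D_{8k}$ and $w=(\frac12,\dots,\frac12)$. It is the lattice of the canonical plumbing bounded by $S^3_1(T_{2,4k-1})=-\Sigma(2,4k-1,8k-3)$, so it lies in the second set; see \cite{Fi,Sf}. We have $w^2=2k$ and $\Min(w)=\{\pm w\}$, so the leading coefficient of $F_w$ is $2^{1-k}$. For $k\geqslant2$, Corollary \ref{cor:obs}(i) excludes $\Gamma_{8k}$ from the first set.
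\end{proof}

\section{Odds and ends}\label{sec:odds}

The polynomials $F_w$ also explain the two computations in \cite{Sn}, which exclude $A_{24}$ and $A_{12}^2$ for $S^3_1(T_{2,11})$, and extend them to four more lattices.

\begin{prop}
The six Niemeier lattices of odd Coxeter number,
\[
A_{24},\quad A_{12}^2,\quad A_8^3,\quad A_6^4,\quad A_4^6,\quad A_2^{12},
\]
do not belong to $\E_{24}(S^3_1(K))$ for any knot $K$ of slice genus at most $5$.
\end{prop}

\begin{proof}
By \cite[Cor.~2.3 and (1)]{Sn}, it suffices to find an extremal $w$ of norm 8 for which $\eta=\frac12|\Min(w)|$ is not divisible by 8.

A Niemeier lattice of Coxeter number $h$ has $24h$ roots, and $\sum_{r^2=2}(r\cdot w)^2=2hw^2$. Hence $n(w)\equiv hw^2\pmod4$. If $4$ divides $w^2$ and $h$ is odd, Lemma \ref{lem:F}(iii) gives
\[
32F_w'(1)=48+24h-4n(w)\equiv8\pmod{16}.
\]
In particular $F_w$ is not constant, so the minimal norm of the class is 0, 4 or 8. There are more than $2^{23}$ such classes, and at most $98281$ of them have minimal norm below 8. So there is an extremal $w$ of norm 8. For this $w$, Lemma \ref{lem:F} gives $F_w=1+\frac{\eta}{32}(b^2-1)$. Therefore
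\[
\eta=24+12h-2n(w)\equiv4\pmod 8.\qedhere
\]
\end{proof}

The vectors used in \cite{Sn} for $A_{24}$ and $A_{12}^2$ have $n(w)=136$ and $84$. The last formula then returns the values $\eta=52$ and $12$ that were found there by enumeration.

We leave two questions open. The first is whether $\E_{8k}(kP)=\{E_8^k\}$ for $k\geqslant4$. Odd torsion is an obstacle only in Lemma \ref{lem:indep}, where the loops of $N$ must be null-homologous in $X$. The second is the determination of the two sets in Scaduto's theorem. In particular, we do not know whether $D_{24}$ is the only Niemeier lattice bounded by $S^3_1(T_{2,11})$.

\end{document}
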